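\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\DeclareMathOperator\SYT{SYT}
\DeclareMathOperator\Des{Des}
\DeclareMathOperator\des{des}
\DeclareMathOperator\cDes{cDes}
\DeclareMathOperator\cdes{cdes}
\DeclareMathOperator\maj{maj}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\ord{ord}
\newcommand\ZZ{\mathbb Z}
\newcommand\Sn{\mathcal S_n}
\newcommand\V{\mathsf V}
\newcommand\id{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\title{Uniqueness and cyclic sieving for cyclic descents of skew shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
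\maketitle

\begin{abstract}
A cyclic descent map extends the descent set of standard Young tableaux of a given shape to a statistic whose distribution is invariant under rotation. Such a map exists for every skew shape that is not a ribbon. Adin, Elizalde and Roichman proved that it is unique for near-hooks, and asked whether uniqueness occurs elsewhere.

We show that it occurs for exactly four other shapes, all of them rectangles. We then determine, among all non-ribbon shapes with $n$ cells, those for which some $\ZZ_n$-action rotates the cyclic descent sets and exhibits cyclic sieving for the major index, up to an additive constant. The obvious necessary condition, nonnegativity at roots of unity, turns out to be sufficient. Moreover, the sieving then holds separately for each number of cyclic descents.
\end{abstract}

\tableofcontents

\section{Introduction}

We identify $[n]=\{1,\dots,n\}$ with $\ZZ_n$, and write $j+J$ for the rotation of a set $J\subseteq[n]$ by $j$. The descents of a permutation $\pi\in\Sn$ are the indices $i<n$ with $\pi(i)>\pi(i+1)$. Cellini~\cite{Cellini} allowed $i=n$ as well, reading indices modulo $n$. Rotating a permutation then rotates its set of descents.

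Let $\gamma$ be a skew shape with $n$ cells, drawn in English notation with empty rows and columns deleted. Let $\SYT(\gamma)$ be its set of standard Young tableaux. For $T\in\SYT(\gamma)$, the descent set $\Des(T)$ consists of those $i<n$ for which $i+1$ lies in a lower row than $i$. Its size is $\des(T)$ and its sum is the major index $\maj(T)$. Rhoades~\cite{Rhoades} found an analogue of Cellini's set for rectangular tableaux, with promotion in the role of rotation. The general notion is due to~\cite{AER,ARR}.

\begin{definition}\label{def:cdes}
A \emph{cyclic descent map} for $\gamma$ is a map $\cDes:\SYT(\gamma)\to2^{[n]}$ such that
\begin{enumerate}[(i)]
\item $\cDes(T)\cap[n-1]=\Des(T)$ for all $T$;
\item $|\cDes^{-1}(J)|=|\cDes^{-1}(1+J)|$ for all $J\subseteq[n]$;
\item $\cDes(T)$ is never $\varnothing$ or $[n]$.
\end{enumerate}
A \emph{shift} for $\cDes$ is a permutation $\phi$ of $\SYT(\gamma)$ with $\cDes(\phi T)=1+\cDes(T)$ for all $T$. We put $\cdes(T)=|\cDes(T)|$.
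\end{definition}

By a \emph{ribbon} we always mean a connected skew shape with no $2\times2$ square.

\begin{theorem}[\cite{ARR}]\label{thm:ARR}
A skew shape has a cyclic descent map if and only if it is not a ribbon.
\end{theorem}

Adin, Elizalde and Roichman~\cite{AER} constructed cyclic descent maps for two-row shapes, strips and near-hooks. Huang~\cite{Huang} later constructed one, together with a shift, for every non-ribbon shape. This paper treats two questions that remain after Huang's work: when the map is unique, and which $\ZZ_n$-actions can serve as shifts.

\medskip

Write $\gamma\oplus\gamma'$ for the disconnected shape in which $\gamma$ lies southwest of $\gamma'$. The \emph{near-hooks} are the shapes
\begin{gather*}
(1^k)\oplus(n-k),\quad (n-k,1^{k-1})\oplus(1),\quad (1)\oplus(n-k,1^{k-1})\qquad(1\le k\le n-1),\\
N_k:=(n-k,2,1^{k-2})\qquad(2\le k\le n-2),
\end{gather*}
and their rotations by $180^\circ$. A main result of~\cite{AER} is that each of them has a unique cyclic descent map. The reason is that $\des$ takes only two, consecutive, values on these shapes, and \cite[Problem~7.4]{AER} asks whether this condition is necessary. Huang~\cite[Section~1]{Huang} remarked that the map is also unique for $(3,3)$. Our first theorem gives the full answer.

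\begin{theorem}\label{thm:unique}
A non-ribbon skew shape has a unique cyclic descent map if and only if it is a near-hook or one of the rectangles $(3,3)$, $(2,2,2)$, $(4,4)$, $(2,2,2,2)$.
\end{theorem}

For the second question, \cite[Problem~7.2]{AER} asks for an explicit shift, preferably generating a $\ZZ_n$-action. Huang's shift does not do so in general, but Section~\ref{sec:shift} shows that a simple modification of it does.

Promotion on rectangles has a much stronger property. Put
\[
f^\gamma(q):=\sum_{T\in\SYT(\gamma)}q^{\maj(T)}.
\]
Rhoades~\cite{Rhoades} proved that, for a rectangle $\gamma=\lambda$ and $a=-\sum_i(i-1)\lambda_i$, the values of $q^af^\gamma(q)$ at $n$th roots of unity count the fixed points of the powers of promotion. This is an instance of the cyclic sieving phenomenon~\cite{RSW}. Our second theorem determines exactly the shapes that have a shift with this property.

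\begin{theorem}\label{thm:csp}
Let $\gamma$ be a non-ribbon skew shape with $n$ cells, let $a\in\ZZ$, and let $\omega=\exp(2\pi i/n)$. The following are equivalent.
\begin{enumerate}[(a)]
\item The number $\omega^{ja}f^\gamma(\omega^j)$ is real and nonnegative for every $j$.
\item Some permutation $\psi$ of $\SYT(\gamma)$ satisfies $\psi^n=\id$ and has the property that $\psi^j$ has $\omega^{ja}f^\gamma(\omega^j)$ fixed points for every $j$.
\item Every cyclic descent map for $\gamma$ has a shift $\psi$ with $\psi^n=\id$ such that, for all $j$ and $k$,
\[
|\{T:\cdes(T)=k,\ \psi^jT=T\}|=\sum_{T:\ \cdes(T)=k}\omega^{j(a+\maj(T))}.
\]
\end{enumerate}
\end{theorem}

For $a=0$, the equivalence of (a) and (b) is a theorem of Alexandersson, Pfannerer, Rubey and Uhlin~\cite{APRU}. Their proof rests on estimates for numbers of border-strip tableaux, and their action is not related to descents. The new assertion is (c), and its proof needs no estimates: we identify each orbit count as a multiplicity in a representation of a cyclic group. For rotation of words, sieving refined by the number of cyclic descents was proved by Ahlbach and Swanson~\cite{AS}.

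The shift in (c) can be specified without arbitrary choices, and we give a formula for its orbit counts. It is not, however, given by a local rule such as jeu de taquin; see Problem~\ref{prob:local}.

\medskip

Section~\ref{sec:prel} collects background. Theorem~\ref{thm:unique} is proved in Section~\ref{sec:unique}. Section~\ref{sec:shift} constructs shifts that generate $\ZZ_n$-actions, Section~\ref{sec:gf} evaluates the relevant generating function, and Section~\ref{sec:csp} proves Theorem~\ref{thm:csp}. Section~\ref{sec:final} contains a summary and open problems.

\section{Preliminaries}\label{sec:prel}

We use the standard notation $h_k,e_k,p_k,s_\gamma,\langle\,,\rangle$ for symmetric functions~\cite{Macdonald,EC2}. A \emph{constituent} of $\gamma$ is a partition $\nu$ with $\langle s_\gamma,s_\nu\rangle>0$. The number of rows of $\nu$ is $\ell(\nu)$.

\subsection{Fibers of cyclic descent maps}

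For a nonempty set $I=\{i_1<\dots<i_t\}\subseteq[n]$, put $h_I:=h_{i_2-i_1}\cdots h_{i_t-i_{t-1}}h_{i_1+n-i_t}$. For a symmetric function $F$ of degree $n$ and $J\subseteq[n]$, put
\[
m_F(J):=\sum_{\varnothing\ne I\subseteq J}(-1)^{|J\setminus I|}\langle F,h_I\rangle .
\]
We abbreviate $m_{s_\gamma}$ to $m_\gamma$. As shown in~\cite{ARR}, every cyclic descent map for $\gamma$ satisfies
\begin{equation}\label{eq:fibers}
|\{T:\cDes(T)\subseteq I\}|=\langle s_\gamma,h_I\rangle\quad(I\neq\varnothing),
\qquad\text{hence}\qquad|\cDes^{-1}(J)|=m_\gamma(J).
\end{equation}
Indeed, after a rotation we have $n\in I$. The first count is then the number of $T$ with $\Des(T)\subseteq I$, which is a Kostka number.

The \emph{support} of a non-ribbon shape $\gamma$ is the family of sets $J$ with $m_\gamma(J)>0$. Transposing tableaux complements descent sets. Hence the support of the transposed shape consists of the complements of these sets.

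Let $E_k:=(1^k)\oplus(n-k)$, so that $s_{E_k}=e_kh_{n-k}=s_{(n-k+1,1^{k-1})}+s_{(n-k,1^k)}$. A \emph{cyclic run} of $J$ is a maximal set of cyclically consecutive elements of $J$.

\begin{lemma}[{\cite[Lemma 3.7(1), Corollary 3.9, Theorem 3.11]{AER}}]\label{lem:AER}\
\begin{enumerate}[(a)]
\item If the longest column of $\gamma$ has $x$ cells and the longest row has $y$ cells, then the least value of $\des$ on $\SYT(\gamma)$ is $x-1$ and the greatest is $n-y$.
\item Every near-hook has a unique cyclic descent map.
\item $m_{E_k}(J)$ is $1$ if $|J|=k$, and $0$ otherwise.
\item The support of $N_k$ consists of the $k$-element sets with at least two cyclic runs.
\end{enumerate}
\end{lemma}

The next decomposition is also used in~\cite{ARR}. We include its short proof.

\begin{lemma}\label{lem:blocks}
For a non-ribbon shape $\gamma$ there are nonnegative integers $\alpha_\nu$ and $\beta_k$ with
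\[
s_\gamma=\sum_{\nu\text{ not a hook}}\alpha_\nu s_\nu+\sum_{k=1}^{n-1}\beta_k\,s_{E_k}.
\]
If $\gamma$ contains a $2\times2$ square, then all $\beta_k$ vanish. Otherwise $\sum_k\beta_kt^{k-1}=t^{H-c}(1+t)^{c-2}$, where $\gamma$ has $H$ rows and $c\ge2$ components.
\end{lemma}

\begin{proof}
Let $\Theta(F)=\sum_jt^j\langle F,h_{n-j}e_j\rangle$. By Pieri's rule, $\Theta(s_\gamma)$ counts the ways to split $\gamma$ into an inner horizontal strip and an outer vertical strip, weighted by the size of the latter. A cell with an upper neighbor must be outer, and a cell with a right neighbor must be inner.

So $\Theta(s_\gamma)=0$ if $\gamma$ contains a $2\times2$ square. A ribbon component with $H'$ rows contributes a factor $t^{H'-1}(1+t)$, since only its northeast end is free. Thus $\Theta$ kills $s_\nu$ for non-hooks $\nu$, sends $s_{(n-j,1^j)}$ to $t^j(1+t)$, and sends $s_{E_k}$ to $t^{k-1}(1+t)^2$. Comparing with $\Theta(s_\gamma)$, which is $0$ or $t^{H-c}(1+t)^c$, gives the claim.
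\end{proof}

Since $m_F$ is linear in $F$, the support of $\gamma$ is the union of the supports of the shapes $\nu$ and $E_k$ occurring in Lemma~\ref{lem:blocks}.

\subsection{Constituents of a skew shape}

Call two partitions of $n$ \emph{close} if, for every $i$, the total sizes of their first $i$ rows differ by at most $1$, and so do the total sizes of their first $i$ columns.

\begin{lemma}\label{lem:close}
Any two constituents of $\gamma$ are joined by a sequence of constituents in which consecutive terms are close.
\end{lemma}

\begin{proof}
The constituents are the Robinson--Schensted shapes of the reading words of the tableaux in $\SYT(\gamma)$ \cite[Appendix~A1]{EC2}. As for linear extensions of any finite poset, any two tableaux are joined by a sequence of standard tableaux in which each step exchanges two consecutive values.

Deleting one of the two affected positions makes the old and new reading words order-isomorphic. So one step changes the largest size of a union of $i$ increasing subsequences by at most $1$, and likewise for decreasing subsequences. Greene's theorem \cite[Theorem~A1.1.1]{EC2} now shows that the two shapes are close.
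\end{proof}

\begin{lemma}[{\cite[Lemma 4.4]{BK}}]\label{lem:BK}
If $\nu$ is the only constituent of $\gamma$, then $\gamma$ is $\nu$ or its rotation by $180^\circ$.
\end{lemma}

\subsection{Ribbon quotients}

Let $\V_r$ be the ring endomorphism of the symmetric functions that sends $h_i$ to $h_{i/r}$ if $r\mid i$, and to $0$ otherwise. It is adjoint to the map $G\mapsto p_r[G]=G(x_1^r,x_2^r,\dots)$. It satisfies $\V_r\V_u=\V_{ru}$, and it sends $e_i$ to $(-1)^{i-i/r}e_{i/r}$ if $r\mid i$ and to $0$ otherwise. For a root of unity $\zeta$ of order $r$,
\begin{equation}\label{eq:spec}
F(1,\zeta,\dots,\zeta^{rm-1})=(\V_rF)(1^m),
\end{equation}
as one checks on the generators $h_i$. The following result goes back to Littlewood.

\begin{theorem}[{\cite[p.~91]{Macdonald}; see also \cite[Theorem 3.1]{Albion}}]\label{thm:quot}
If $\gamma$ cannot be built by successively adding ribbons with $r$ cells, then $\V_rs_\gamma=0$. Otherwise $\V_rs_\gamma=\varepsilon_r\,s_{\gamma^{(r)}}$, where $\varepsilon_r=\pm1$ and $\gamma^{(r)}$ is the direct sum of the $r$ skew shapes in the $r$-quotient of $\gamma$.
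\end{theorem}

We set $\varepsilon_r=0$ in the first case, and then read every term multiplied by $\varepsilon_r$ as $0$.

By the Murnaghan--Nakayama rule, $\langle s_\gamma,p_n\rangle\ne0$ exactly when $\gamma$ is a ribbon. Since $\langle\V_rs_\gamma,p_{n/r}\rangle=\langle s_\gamma,p_n\rangle$, \emph{if $\gamma$ is not a ribbon then neither is $\gamma^{(r)}$}. In particular, $\gamma^{(r)}$ has a cyclic descent map.

\section{The uniqueness of cyclic descents}\label{sec:unique}

\subsection{A criterion}

Call a non-ribbon shape \emph{rigid} if it has only one cyclic descent map. Call two sets \emph{adjacent} if one is obtained from the other by adding one element.

\begin{lemma}\label{lem:criterion}
A non-ribbon shape is rigid if and only if its support contains no two adjacent sets.
\end{lemma}

\begin{proof}
By \eqref{eq:fibers}, choosing a cyclic descent map amounts to the following. For each $I\subseteq[n-1]$, there are $m_\gamma(I)+m_\gamma(I\cup\{n\})$ tableaux with descent set $I$, and we choose the $m_\gamma(I\cup\{n\})$ of them that receive the cyclic descent $n$. There is only one way to do this exactly when $m_\gamma(I)\,m_\gamma(I\cup\{n\})=0$ for all $I$. Every adjacent pair is a rotation of a pair $I$, $I\cup\{n\}$.
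\end{proof}

In particular, rigidity is preserved by transposition. Also, all non-hook constituents of a rigid shape are rigid.

\subsection{Straight shapes}

We write tableaux row by row, separating the rows by slashes.

\begin{lemma}\label{lem:bounds}
Let $\nu\vdash n$ be a non-hook.
\begin{enumerate}[(a)]
\item The smallest size of a set in the support of $\nu$ is $\ell(\nu)$, and the largest is $n-\nu_1$. These are equal only if $\nu$ is some $N_k$.
\item No set in the support avoids $\nu_1$ cyclically consecutive elements. In particular, if the first row of $T$ is $1,\dots,\nu_1$, then $n\in\cDes(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each set in the support has a rotation containing $n$ and a rotation avoiding $n$. So a set of size $k$ gives tableaux with $k-1$ and with $k$ descents, and the two sizes in (a) follow from Lemma~\ref{lem:AER}(a). They are equal exactly when one cell of $\nu$ lies outside the first row and column.

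If (b) failed, a rotation would give a tableau with no descent in $[\nu_1]$. Its first row would contain $1,\dots,\nu_1+1$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:rect}
The support of $(3,3)$ consists of the rotations of $\{3,6\}$ and $\{1,3,5\}$. The support of $(4,4)$ consists of the rotations of $\{4,8\}$, $\{2,5,8\}$ and $\{1,3,5,7\}$. Both shapes are rigid.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bounds}, the five sets listed are the cyclic descent sets of
\[
123/456,\quad135/246,\quad1234/5678,\quad1245/3678,\quad1357/2468.
\]
Their rotations number $3+2=5$ and $4+8+2=14$, which accounts for all tableaux of the two shapes.

The sets $\{3,6\}$ and $\{2,5,8\}$ have elements of both parities, so they lie in no rotation of $\{1,3,5\}$ and $\{1,3,5,7\}$, respectively. No two elements of $\{2,5,8\}$ differ by $4$ modulo $8$. So neither support contains an adjacent pair.
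\end{proof}

\begin{lemma}\label{lem:sporadic}
The shapes $(3,3,3)$ and $(a,2^j)$, with $a\ge3$ and $j\ge2$, are not rigid.
\end{lemma}

\begin{proof}
The tableau $123/457/689$ has cyclic descent set $\{3,5,7,9\}$ by Lemma~\ref{lem:bounds}(b). Since $(3,3,3)$ is its own transpose, its support also contains $\{1,2,4,6,8\}$. Hence it contains the rotation $\{2,3,5,7,9\}$, which is adjacent to $\{3,5,7,9\}$.

Now let $\nu=(a,2^j)$, $n=a+2j$ and $I=\{a-1,a+1,\dots,n-1\}$. The tableau filled consecutively row by row has cyclic descent set $1+I$, by Lemma~\ref{lem:bounds}(b). Also $m_\nu(1+I)\le\langle s_\nu,h_{1+I}\rangle=\langle s_\nu,h_\nu\rangle=1$. Hence $m_\nu(I)=1$.

On the other hand, at least two tableaux have descent set $I$. Put $1,\dots,a-1$ in the first row, and fill rows $2,\dots,j-1$ consecutively with $a,\dots,n-5$. The last cell of the first row and the two bottom rows can then be filled as either
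\[
n-1,\quad(n-4,n-3),\quad(n-2,n)\qquad\text{or}\qquad n-3,\quad(n-4,n-1),\quad(n-2,n).
\]
Therefore $m_\nu(I\cup\{n\})\ge1$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{proposition}\label{prop:straight}
A rigid non-hook partition is either some $N_k$ or one of the four rectangles in Theorem~\ref{thm:unique}.
\end{proposition}

\begin{proof}
We use induction on the size. Let $\nu$ be rigid. Let $\kappa$ be $\nu$ without its first row, and let $\kappa^*$ be $\nu$ without its first column.

Given $U\in\SYT(\kappa)$, add $\nu_1$ to its entries and place the row $1,\dots,\nu_1$ on top. By Lemma~\ref{lem:bounds}(b), the resulting tableau has cyclic descent set $\{\nu_1,n\}\cup(\nu_1+\Des(U))$. Consequently,
\begin{equation}\label{eq:noadj}
\text{no two tableaux of shape $\kappa$ have adjacent descent sets.}
\end{equation}

Suppose that $\kappa$ is not a hook, and let $n'=|\kappa|$. An adjacent pair in the support of $\kappa$ could be rotated so that the two sets differ in an element other than $n'$, contradicting \eqref{eq:noadj}. So $\kappa$ is rigid, and by induction it is on our list.

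Property \eqref{eq:noadj} is invariant under transposition, and it excludes most of the list.
\begin{itemize}
\item Let $\kappa=(n'-k,2,1^{k-2})$ with $n'\ge5$. After transposing we may assume $k\le n'-3$. The sets $\{2,\dots,k\}\cup\{n'\}$ and $\{2,\dots,k\}\cup\{k+2\}$ lie in the support, by Lemma~\ref{lem:AER}(d). They give adjacent descent sets.
\item Let $\kappa=(4,4)$. The set $\{2,5,8\}$ and its rotation $\{2,5,7\}$ give adjacent descent sets. This also excludes $(2,2,2,2)$.
\end{itemize}
We conclude that $\kappa$ is a hook, $(2,2)$, $(3,3)$ or $(2,2,2)$. By transposition, the same holds for $\kappa^*$.

If $\kappa$ is a hook, then $\nu=(a,b,1^d)$ with $b\ge2$, and $\kappa^*=(a-1,b-1)$. Thus either $b=2$, in which case $\nu$ is some $N_k$, or $a=b\in\{3,4\}$. In the latter case the transpose of $\nu$ is $(d+2,2^{a-1})$, so $d=0$ by Lemma~\ref{lem:sporadic}. The case in which $\kappa^*$ is a hook is symmetric.

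If neither is a hook, then $\nu_2\ge3$, so $\kappa=(3,3)$. Symmetrically $\kappa^*=(2,2,2)$. Then $\nu=(3,3,3)$, which is not rigid.
\end{proof}

\subsection{Skew shapes}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
The listed shapes are rigid by Lemmas~\ref{lem:AER}(b) and~\ref{lem:rect}. Conversely, let $\gamma$ be rigid.

\smallskip\noindent
\emph{Case 1: $\gamma$ contains a $2\times2$ square.}
By Lemma~\ref{lem:blocks}, all constituents are non-hooks. They are rigid, so they appear in Proposition~\ref{prop:straight}. If there is only one constituent, we are done by Lemma~\ref{lem:BK}. Otherwise Lemma~\ref{lem:close} gives two distinct close constituents, and we show that their supports contain an adjacent pair.

If both are near-hooks, they are $N_k$ and $N_{k+1}$, because $N_k$ has $k$ rows. Take $J=\{1,\dots,k-1\}\cup\{k+1\}$ and $J\cup\{k+2\}$. Each has two cyclic runs, since $k+2\le n-1$.

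If one is a rectangle, we may transpose and assume that it is $(3,3)$ or $(4,4)$. It is not close to its own transpose, as one sees from the first two rows. So the other constituent is a near-hook with at most three rows, that is, $N_2$ or $N_3$. The support of the rectangle contains a $3$-set with no two cyclically consecutive elements, and each $2$-subset of this set lies in the support of $N_2$. It also contains $\{n/2,n\}$, while $\{1,n/2,n\}$ lies in the support of $N_3$.

\smallskip\noindent
\emph{Case 2: $\gamma$ contains no $2\times2$ square.}
If $\gamma$ had three or more components, then $\beta_k$ and $\beta_{k+1}$ would both be positive for some $k$. The support would then contain all $k$-sets and all $(k+1)$-sets. So $\gamma$ has two components, and exactly one $\beta_k$ is nonzero. The support contains all $k$-sets, and therefore no set of size $k\pm1$.

Let $\mathcal G$ consist of the two hook constituents $(n-k+1,1^{k-1})$ and $(n-k,1^k)$, together with $N_k$ if it is a constituent. Every $\kappa\in\mathcal G$ has $\ell(\kappa)\ge k$ and $n-\kappa_1\le k$.

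Suppose there is a constituent outside $\mathcal G$. By Lemma~\ref{lem:close}, some such constituent $\nu$ is close to a member of $\mathcal G$. It is not a hook, so
\[
k-1\le\ell(\nu)\le n-\nu_1\le k+1 .
\]
Since $\nu\neq N_k$, one of the two middle numbers is $k\pm1$. By Lemma~\ref{lem:bounds}(a), the support contains a set of that size, a contradiction.

Thus all constituents lie in $\mathcal G$. Jeu de taquin preserves descents, so every tableau of shape $\gamma$ has $k-1$ or $k$ descents. By Lemma~\ref{lem:AER}(a), $\gamma$ has a column with at least $k$ cells and a row with at least $n-k$ cells.

If this row and column are disjoint, they are the two components of $\gamma$. If they meet, their union is one component and the other component is a single cell. A ribbon that is the union of a row and a column is a hook or a rotated hook. In both cases $\gamma$ is a near-hook.
\end{proof}

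\section{Shifts that generate a $\ZZ_n$-action}\label{sec:shift}

Fix a cyclic descent map for $\gamma$ and a shift $\phi$. Call $J\subseteq[n]$ \emph{minimal} if it is lexicographically first among its rotations, with sets written in increasing order. Let $d(J)$ be the number of distinct rotations of $J$; this is a divisor of $n$. The next lemma is a variant of the argument in \cite[Lemma~2.2(ii)]{ARR}.

\begin{lemma}\label{lem:seam}
For each minimal $J$, let $\sigma_J$ be a permutation of $\cDes^{-1}(J)$. Define
\[
\psi T=\begin{cases}\phi^{\,1-d(J)}\sigma_JT&\text{if $J=\cDes(T)$ is minimal},\\ \phi T&\text{otherwise}.\end{cases}
\]
Then $\psi$ is a shift. On the fiber over any rotation of a minimal set $J$, the map $\psi^{d(J)}$ is conjugate to $\sigma_J$. In particular, $\psi^n=\id$ if and only if $\sigma_J^{n/d(J)}=\id$ for all minimal $J$.
\end{lemma}

\begin{proof}
Let $d=d(J)$. Since $(1-d)+J=1+J$, the map $\psi$ sends each fiber bijectively onto the next one. On $\cDes^{-1}(J)$ we have $\psi^d=\phi^{d-1}\phi^{1-d}\sigma_J=\sigma_J$. Powers of $\psi$ carry this fiber to the fibers over the other rotations of $J$.
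\end{proof}

Applied to Huang's construction, this gives a formal answer to \cite[Problem~7.2]{AER} for every non-ribbon shape.

\begin{proposition}\label{prop:explicit}
Let $(\cDes,\phi)$ be the explicit pair of \cite{Huang}. Put $\psi T=\phi^{1-d(\cDes(T))}T$ if $\cDes(T)$ is minimal and $\phi^nT\neq T$, and put $\psi T=\phi T$ otherwise. Then $\psi$ is a shift with $\psi^n=\id$. It equals $\phi$ whenever $\phi^n=\id$, so on rectangles it is promotion.
\end{proposition}

\begin{proof}
The set of $T$ with $\phi^nT=T$ is invariant under $\phi$. Apply Lemma~\ref{lem:seam} with $\sigma_J=\phi^{d(J)}$ on this set and $\sigma_J=\id$ on its complement.
\end{proof}

\begin{example}
On the shape $(5,4)$, where $n=9$, Huang's shift has the orbit
\[
13479/2568,\quad12458/3679,\quad12356/4789,\quad13467/2589,\quad12578/3469,\quad12369/4578
\]
of size $6$. Call these tableaux $T_0,\dots,T_5$. The minimal set $\{1,4,7\}$ occurs at $T_0$ and $T_3$. So $\psi$ splits this orbit into the cycles $(T_0\,T_4\,T_5)$ and $(T_3\,T_1\,T_2)$.
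\end{example}

By Lemma~\ref{lem:seam}, any choice of cycle types for the $\sigma_J$ can be realized. It remains to find cycle types that produce cyclic sieving.

\section{Generating functions at roots of unity}\label{sec:gf}

The next formula is a cyclic counterpart of Pfannerer's evaluation~\cite{Pfannerer} of the joint distribution of $\maj$ and $\des$ on straight shapes.

\begin{proposition}\label{prop:gf}
Let $\gamma$ be a non-ribbon shape with $n$ cells, and let $\zeta$ be a root of unity of order $r$, where $r\mid n$. Then
\[
\sum_{T\in\SYT(\gamma)}\zeta^{\maj(T)}t^{\cdes(T)}=\varepsilon_r\sum_{U\in\SYT(\gamma^{(r)})}t^{\,r\cdes(U)} .
\]
\end{proposition}

\begin{proof}
For $F$ of degree $n$, let $A_F(\zeta,t)=\sum_{J\subseteq[n]}m_F(J)\prod_{i\in J}t\zeta^i$. Since $\zeta^n=1$, the left-hand side of the proposition is $A_{s_\gamma}(\zeta,t)$. By Theorem~\ref{thm:quot}, it suffices to prove that $A_F(\zeta,t)=A_{\V_rF}(1,t^r)$.

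By the definition of $m_F$, and because $\prod_{i\in[n]}(1-t\zeta^i)=(1-t^r)^{n/r}$,
\[
A_F(\zeta,t)=\sum_{I\neq\varnothing}\langle F,h_I\rangle\prod_{i\in I}t\zeta^i\prod_{i\notin I}(1-t\zeta^i)=(1-t^r)^{n/r}\sum_{m\ge1}B_mt^m,
\]
where
\[
B_m=\sum_{1\le i_1\le\dots\le i_m\le n}\zeta^{i_1+\dots+i_m}\langle F,h_{i_2-i_1}\cdots h_{i_m-i_{m-1}}h_{i_1+n-i_m}\rangle .
\]

Extend each sequence in this sum by $i_{x+m}=i_x+n$, and mark an index $x\in[m]$. Record $j=i_x$ and the differences $b_y=i_{x+y}-i_{x+y-1}$ for $y\in[m]$. This is a bijection from marked sequences to pairs $(j,b)$, where $j\in[n]$ and $b$ is a weak composition of $n$ into $m$ parts. Under it,
\[
i_1+\dots+i_m\equiv mj+\sum_y(m-y)b_y\pmod n .
\]
Since $\langle F,h_{b_1}\cdots h_{b_m}\rangle$ is the coefficient of $x_1^{b_1}\cdots x_m^{b_m}$ in $F$, we obtain
\[
mB_m=\Big(\sum_{j=1}^n\zeta^{mj}\Big)F(1,\zeta,\dots,\zeta^{m-1}).
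\]
The first factor is $n$ if $r\mid m$, and $0$ otherwise. Now \eqref{eq:spec} gives
\[
A_F(\zeta,t)=(1-t^r)^{n/r}\sum_{m\ge1}\frac{n/r}{m}\,(\V_rF)(1^m)\,t^{rm}.
\]
The same formula, applied to $\V_rF$ with $\zeta=1$, shows that the right-hand side is $A_{\V_rF}(1,t^r)$.
\end{proof}

Setting $t=1$ recovers the known evaluation $f^\gamma(\zeta)=\varepsilon_r|\SYT(\gamma^{(r)})|$; see~\cite{APRU}. Condition (a) of Theorem~\ref{thm:csp} is therefore equivalent to the following:
\begin{equation}\label{eq:sign}
\zeta^a=\varepsilon_r\quad\text{whenever $r\mid n$, $\varepsilon_r\neq0$, and $\zeta$ has order $r$.}
\end{equation}

\section{Cyclic sieving}\label{sec:csp}

If $J\subseteq\ZZ_n$ is invariant under rotation by $n/r$, let $J/r$ denote its image in $\ZZ_{n/r}$. This set has $|J|/r$ elements. The key to Theorem~\ref{thm:csp} is the following result, which needs no hypothesis on signs.

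\begin{theorem}\label{thm:char}
Let $\gamma$ be a non-ribbon shape with $n$ cells. Let $R\mid n$, and let $J\subseteq\ZZ_n$ be invariant under rotation by $n/R$. Then the function on a cyclic group of order $R$ that takes the value $m_{\V_rs_\gamma}(J/r)$ at each element of order $r$ is the character of a (possibly zero) complex representation.
\end{theorem}

\subsection{A representation for each cyclic descent set}

Fix a non-hook $\nu\vdash n$, and let $S$ be the corresponding irreducible complex $\Sn$-module. For a nonempty set $I\subseteq\ZZ_n$, cut $\ZZ_n$ between $i$ and $i+1$ for each $i\in I$. Let $W_I\le\Sn$ be the product of the symmetric groups on the resulting arcs, and let $S^I$ be the subspace of $S$ fixed by $W_I$. Note that $S^I\subseteq S^{I'}$ when $I\subseteq I'$.

In an exterior algebra with generators $x_1,\dots,x_n$, let $x_I$ be the product of the $x_i$ with $i\in I$, in increasing order. For $J\neq\varnothing$, consider the cochain complex
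\[
C(J)=\bigoplus_{\varnothing\neq I\subseteq J}S^I\otimes x_I,\qquad\delta(v\otimes x_I)=\sum_{j\in J}v\otimes(x_j\wedge x_I),
\]
graded by $|I|$. Up to sign, its Euler characteristic is $m_\nu(J)$. The connection between these numbers and the Steinberg torus was pointed out in \cite[Section~7]{ARR}. We need the following vanishing statement.

\begin{lemma}\label{lem:exact}
$H^i(C(J))=0$ for all $i<|J|$.
\end{lemma}

\begin{proof}
We use downward induction on $|J|$. The functor $\Hom_{\Sn}(-,S)$ is exact, and it sends the permutation module on $\Sn/W_I$ to $S^I$.

First let $J=\ZZ_n$. Let $X$ be the Steinberg torus~\cite{DPS}, the quotient of the affine Coxeter complex of type $\widetilde A_{n-1}$ by the root lattice. Its cells have nonempty types $I\subseteq\ZZ_n$. The cells of type $I$ have dimension $|I|-1$ and are indexed by $\Sn/W_I$, and the cell $wW_I$ has the facets $wW_{I\setminus\{i\}}$. So, up to a shift in degree, $C(\ZZ_n)$ is obtained by applying $\Hom_{\Sn}(-,S)$ to the cellular chain complex of $X$.

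Since $X$ is a torus, $H_j(X;\mathbb C)$ is the $j$th exterior power of the reflection representation. This is the irreducible module of the hook $(n-j,1^j)$. As $\nu$ is not a hook, $C(\ZZ_n)$ is exact.

Now let $\varnothing\neq J\ne\ZZ_n$. After a rotation we may assume that $n\notin J$. The summands of $C(J\cup\{n\})$ with $n\in I$ form a subcomplex $C'$, and the quotient is $C(J)$.

For $K\subseteq J$, the chains of subsets of $[n]$ whose set of sizes is $K$ are indexed by $\Sn/W_{K\cup\{n\}}$. Hence $C'$ is obtained by applying $\Hom_{\Sn}(-,S)$ to the augmented chain complex of the poset of subsets of $[n]$ with size in $J$. This rank-selected Boolean lattice is shellable, so it has reduced homology only in the top dimension~\cite{Bjorner}. Thus $C'$ has cohomology only in degree $|J|+1$. For $i<|J|$, both outer terms of the exact sequence
\[
H^i(C(J\cup\{n\}))\longrightarrow H^i(C(J))\longrightarrow H^{i+1}(C')
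\]
vanish, and so does the middle term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
We may assume that $J\neq\varnothing$. Let $G\le\Sn$ be the group of rotations of $\ZZ_n$ by multiples of $n/R$. An element $g\in G$ of order $r$ acts on any $g$-invariant set $I$ with $|I|/r$ cycles, and so with sign $(-1)^{|I|-|I|/r}$. Let $\eta$ be the linear character of $G$ given by the sign of the action on $J$.

The function in the theorem depends linearly on $s_\gamma$. By Lemma~\ref{lem:blocks}, it is enough to treat $\gamma=E_k$ and non-hook partitions $\gamma=\nu$.

For $\gamma=E_k$, we have $\V_r(e_kh_{n-k})=(-1)^{k-k/r}e_{k/r}h_{(n-k)/r}$ if $r\mid k$, and $0$ otherwise. By Lemma~\ref{lem:AER}(c), our function is $\eta$ if $|J|=k$, and $0$ otherwise.

Now let $\gamma=\nu$. For $g\in G$ we have $gS^I=S^{gI}$. So $G$ acts on $C(J)$, acting simultaneously on $S$ and on the indices of the $x_i$, and this action commutes with $\delta$.

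Let $g$ have order $r$, and let $gI=I$. Then $g$ permutes the arcs of $I$ in cycles of length $r$. Consider one such cycle, consisting of arcs of length $b$, and let $w\in W_I$ be uniformly random. The restriction of $(gw)^r$ to one of these arcs is uniformly distributed in $\mathcal S_b$. The cycle lengths of $gw$ on the union of these arcs are $r$ times the cycle lengths of that restriction. Different cycles of arcs are independent. Hence the average over $w$ of the power sum indexed by the cycle type of $gw$ is $p_r[h_{I/r}]$, and
\[
\tr(g\mid S^I)=\frac1{|W_I|}\sum_{w\in W_I}\tr(gw\mid S)=\langle s_\nu,p_r[h_{I/r}]\rangle=\langle\V_rs_\nu,h_{I/r}\rangle .
\]

Put $M=H^{|J|}(C(J))$. By Lemma~\ref{lem:exact} and the Hopf trace formula,
\[
(-1)^{|J|}\tr(g\mid M)=\sum_{\substack{\varnothing\ne I\subseteq J\\ gI=I}}(-1)^{|I|}(-1)^{|I|-|I|/r}\langle\V_rs_\nu,h_{I/r}\rangle=(-1)^{|J|/r}m_{\V_rs_\nu}(J/r).
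\]
So the required representation is $M\otimes\eta$.
\end{proof}

\subsection{Counting orbits}

Fix a non-ribbon shape $\gamma$ and a set $J\subseteq\ZZ_n$, and let $R=n/d(J)$ be the order of the stabilizer of $J$. For $r\mid R$, define
\[
P_J(r):=\begin{cases}m_{\gamma^{(r)}}(J/r)&\text{if }\varepsilon_r\neq0,\\0&\text{if }\varepsilon_r=0,\end{cases}
\qquad\qquad
O_J(r):=\frac rR\sum_{u\mid R/r}\mu(u)\,P_J(ru),
\]
where $\mu$ is the M\"obius function. These will be numbers of fixed points and of cycles, respectively. Reducing a sieving problem to the nonnegativity of such M\"obius sums is the method of \cite{AA,APRU}.

\begin{lemma}\label{lem:orbits}
If \eqref{eq:sign} holds, then every $O_J(r)$ is a nonnegative integer.
\end{lemma}

\begin{proof}
If $\varepsilon_r=0$, then $\V_{ru}s_\gamma=\V_u\V_rs_\gamma=0$ for all $u$, so $O_J(r)=0$.

Suppose that $\varepsilon_r\neq0$, and let $Z$ be the group of complex $(R/r)$th roots of unity. We have $\V_us_{\gamma^{(r)}}=\varepsilon_r\varepsilon_{ru}s_{\gamma^{(ru)}}$. Applying Theorem~\ref{thm:char} to the non-ribbon shape $\gamma^{(r)}$ and the set $J/r$, we see that
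\[
\chi(z)=\varepsilon_r\varepsilon_{ru}P_J(ru),\qquad u=\ord(z),
\]
is a character of $Z$. We claim that $\chi'(z):=P_J(r\ord(z))$ is also a character.

If $\varepsilon_r=1$, then $r\mid a$ by \eqref{eq:sign}. Every $z$ of order $u$ can be written as $\zeta^r$ with $\zeta$ of order $ru$. So $z^{a/r}=\zeta^a=\varepsilon_{ru}$ whenever $\varepsilon_{ru}\neq0$. Thus $\chi'$ is the product of $\chi$ and the linear character $z\mapsto z^{a/r}$.

If $\varepsilon_r=-1$, then $r\nmid a$. Hence $ru\nmid a$, and so $\varepsilon_{ru}\in\{0,-1\}$ by \eqref{eq:sign}. In this case $\chi'=\chi$. This proves the claim.

The roots of unity of order $u$ sum to $\mu(u)$. Therefore
\[
O_J(r)=\frac1{|Z|}\sum_{z\in Z}\chi'(z)\,\bar z,
\]
which is the multiplicity of the linear character $z\mapsto z$ in $\chi'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
Summing over $k$ shows that (c) implies (b), and clearly (b) implies (a). Assume (a), so that \eqref{eq:sign} holds. Fix a cyclic descent map and any shift $\phi$ for it.

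Let $J$ be minimal, and let $R=n/d(J)$. M\"obius inversion gives
\begin{equation}\label{eq:mobius}
\sum_{r':\ r\mid r'\mid R}\frac R{r'}\,O_J(r')=P_J(r)\qquad(r\mid R).
\end{equation}
For $r=1$, the right-hand side is $|\cDes^{-1}(J)|$. By Lemma~\ref{lem:orbits}, there is therefore a permutation $\sigma_J$ of $\cDes^{-1}(J)$ with exactly $O_J(r)$ cycles of length $R/r$ for each $r\mid R$, and no other cycles. To be definite, list the fiber in lexicographic order of reading words and cut the list into cycles, shortest first.

Let $\psi$ be given by Lemma~\ref{lem:seam}. It is a shift, and $\psi^n=\id$. By \eqref{eq:mobius}, the permutation $\sigma_J^{R/r}$ has $P_J(r)$ fixed points.

Let $\zeta=\omega^j$ have order $r$. Then $\psi^j$ and $\psi^{n/r}$ have the same fixed points. These lie over sets $J$ that are invariant under rotation by $n/r$. Since $P_J(r)$ is unchanged when $J$ is rotated, Lemma~\ref{lem:seam} shows that exactly $P_J(r)$ of them lie over each such $J$.

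The map $J\mapsto J/r$ is a bijection from the invariant sets to the subsets of $\ZZ_{n/r}$. So, by \eqref{eq:fibers}, \eqref{eq:sign} and Proposition~\ref{prop:gf},
\[
\sum_{T:\ \psi^jT=T}t^{\cdes(T)}=|\varepsilon_r|\sum_{U\in\SYT(\gamma^{(r)})}t^{\,r\cdes(U)}=\zeta^a\sum_{T\in\SYT(\gamma)}\zeta^{\maj(T)}t^{\cdes(T)} .
\]
Comparing coefficients of $t^k$ gives (c).
\end{proof}

\begin{example}
The shape $(5,3,1)$ has no hook length divisible by $3$. So $\varepsilon_3=\varepsilon_9=0$, and \eqref{eq:sign} holds for every $a$. The set $J=\{1,4,7\}$ has $P_J(1)=3$ and $P_J(3)=0$, so $\sigma_J$ is a $3$-cycle. The nine tableaux over the rotations of $J$ form a single orbit, and $\psi$ acts freely on all $162$ tableaux.

For the shape $(3,2,1)$ we have $\varepsilon_3=-1$, which is not a power of a cube root of unity. So no value of $a$ works. The character of Theorem~\ref{thm:char} for $J=\{1,3,5\}$ takes the values $2,-1,-1$, and it is not a permutation character.
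\end{example}

\section{Final remarks and open problems}\label{sec:final}

Table~\ref{tab} summarizes what is known for a skew shape with $n$ cells.

\begin{table}[htb]
\centering
\begin{tabular}{l|l|l}
Property & Shapes & Reference\\ \hline\hline
$\cDes$ exists and is explicit & all non-ribbons & \cite{ARR,Huang}\\
$\cDes$ is unique & near-hooks and four rectangles & Theorem~\ref{thm:unique}\\
explicit shift with $\psi^n=\id$ & all non-ribbons & Proposition~\ref{prop:explicit}\\
shift with sieving polynomial $q^af^\gamma(q)$ & non-ribbons satisfying \eqref{eq:sign} & Theorem~\ref{thm:csp}
\end{tabular}
\caption{Each row lists exactly the shapes with the given property.}\label{tab}
\end{table}

The exchange argument in Lemma~\ref{lem:close} also answers \cite[Problem~7.5]{AER}, which was settled for straight shapes in~\cite{BKS}.

\begin{proposition}
For every skew shape, the values of $\des$ form an interval of integers.
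\end{proposition}

\begin{proof}
The descents of $T$ are those of the inverse $w$ of its reading word. Exchanging two consecutive values in $T$ exchanges two neighboring letters of $w$. Deleting one of these two letters gives the same word before and after the exchange. Deleting a letter lowers the number of descents by $0$ or $1$. So each exchange changes $\des$ by at most $1$, and exchanges connect all tableaux of the shape.
\end{proof}

Evaluating the shift of Proposition~\ref{prop:explicit} takes at most $2n$ applications of $\phi^{\pm1}$, but this shift need not exhibit sieving. The shift of Theorem~\ref{thm:csp} does exhibit sieving, but it requires listing the fibers over sets with a nontrivial rotational symmetry. We do not know how to get both properties at once. Even without the condition on descents, no such rule is given in~\cite{APRU}.

\begin{problem}\label{prob:local}
For shapes satisfying \eqref{eq:sign}, find a shift as in Theorem~\ref{thm:csp}(c) that is given by a local rule, or at least is computable in polynomial time.
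\end{problem}

The proof of Theorem~\ref{thm:csp} shows that the tableaux fixed by $\psi^{n/r}$ are equinumerous with $\SYT(\gamma^{(r)})$ when $\varepsilon_r\ne0$, compatibly with cyclic descent sets. This suggests a first step.

\begin{problem}
For non-ribbon $\gamma$ with $\varepsilon_r\neq0$, find a natural injection $\iota:\SYT(\gamma^{(r)})\to\SYT(\gamma)$ such that $\cDes(\iota U)$ is the preimage of $\cDes(U)$ under $\ZZ_n\to\ZZ_{n/r}$. Such an injection exists by Theorem~\ref{thm:char}, since the values of a character are bounded in absolute value by its degree.
\end{problem}

\end{document}
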